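\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{sotp}{Strategy of the proof}
\newtheorem*{oftp}{Organization}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Ml}{M^{\mathrm{loc}}}
\newcommand{\Vhs}{\mathrm{Vert}^{\mathrm{hs}}}
\DeclareMathOperator{\GU}{GU}
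\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}

\title[Supersingular loci in arbitrary degree]{Supersingular loci of Shimura varieties for quaternionic unitary groups of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the basic Rapoport--Zink space for the quaternionic unitary similitude group of degree $n$ over $\Q_p$, for every $n$, every prime $p$ and every parahoric level. We compute its dimension and show that its components of maximal dimension are closed Deligne--Lusztig varieties, indexed by the hyperspecial vertices of the building of $\Sp_{2n}(\Q_p)$. The space is equidimensional only in Drinfeld's case and in the degree $2$ case of Oki and Wang. At the self-dual level we attach to every irreducible component a hyperspecial vertex and a plane forest, which together determine it. The number of orbits of components grows exponentially with $n$, and we list them all for $n\le 8$. We deduce the corresponding statements for supersingular loci.
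\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\bG,\mathbf X)$ be a Shimura datum of PEL type, and let $K=K^pK_p$ be a level with $K_p$ parahoric. Rapoport and Zink \cite{RZ} attach to these data a moduli scheme $\sS_K$ of chains of abelian varieties. The supersingular points of its geometric special fibre form a closed subset $\sS_K^{\mathrm{ss}}$, which is uniformized by a Rapoport--Zink space. We consider the case where $\bG$ is the unitary similitude group of degree $n$ over an indefinite rational quaternion algebra ramified at $p$. Then $\bG_{\Q_p}$ is the non-split inner form of $\GSp_{2n}$.

The closest earlier results are the following.
\begin{itemize}
\item For $n=2$, $p$ odd and the level of a self-dual lattice, Oki \cite{Oki} and Wang \cite{Wang1} proved that the reduced Rapoport--Zink space is purely $2$-dimensional. Its components are Fermat surfaces indexed by hyperspecial vertices. Wang \cite{Wang2} studied the other levels for $n=2$. The case $n=1$ is Drinfeld's.
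\item Oki \cite{Oki2} and He--Zhou \cite{HZ} extended the case $n=2$ to spinor similitude groups. Those cases are fully Hodge--Newton decomposable in the sense of \cite{GHN}, whereas ours is not when $n\ge3$.
\item Terakado, Xue and Yu \cite{TXY} counted the supersingular components in every degree, at odd primes which are unramified in the quaternion algebra.
\item G\"ortz, He and Rapoport \cite{GHR} determined, for all groups, when a basic locus has the dimension of the whole special fibre, and when it is equidimensional of that dimension. This covers Theorem \ref{thA} (i) and (iii) for $r=0$.
\end{itemize}

This paper treats all degrees and all parahoric levels. \emph{In the local results $p$ is any prime, and schemes are considered up to perfection.}

\subsection{Main theorem: local results}

Let $D$ be the quaternion division algebra over $\Q_p$. The standard parahoric subgroups of $\GU_n(D)$ correspond to the non-empty subsets $I\subset\{0,\dots,n\}$ with $n-I=I$. Put
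\[
r:=\min I.
\]
The Iwahori level is $I=\{0,\dots,n\}$. For $n=2m$, the level $I=\{m\}$ is that of a self-dual lattice, and the case of \cite{Oki,Wang1} is $m=1$.

The group $\GSp_{2n}(\Q_p)$ acts on the basic Rapoport--Zink space $\M_I=\coprod_{i\in\Z}\M_I^{(i)}$ and permutes the pieces transitively. Let $X_I$ be the perfection of $\M_I^{(0),\mathrm{red}}$, and let $J^0$ be its stabilizer, the group of similitudes with unit multiplier. Let $\Vhs$ be the set of hyperspecial vertices of the building of $\Sp_{2n}(\Q_p)$. It consists of two $J^0$-orbits.

In the symplectic space $\overline{\mathbb F}_p^{2n}$ with Frobenius $\sigma$, consider
\[
Y_I:=\{\text{isotropic flags }(R_j)_{j\in I}\mid \dim R_j=j,\ \sigma R_j\perp R_{n-j}\text{ for all }j\in I\}.
\]
For $(n,I)=(2,\{1\})$ this is the Fermat surface of degree $p+1$.

\begin{thm}\label{thA}
Let $n$, $p$ and $I$ be arbitrary.
\begin{enumerate}
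\item We have
\[
\dim X_I=\frac{n(n+1)}2-\frac{r(r+1)}2 .
\]
\item The irreducible components of this dimension are in $J^0$-equivariant bijection with $\Vhs$. Each of them is isomorphic to the perfection of $Y_I$.
\item The scheme $X_I$ is equidimensional if and only if $n=1$ or $(n,I)=(2,\{1\})$.
\end{enumerate}
\end{thm}

At the self-dual level the dimension is $m(3m+1)/2$. There we can also describe the smaller components.

A \emph{plane forest} is a rooted forest in which the roots, and the children of each vertex, are ordered from left to right. We call it \emph{odd} if every vertex other than a leaf has an odd number of children. We colour the vertices of an odd forest with two colours, so that consecutive roots and consecutive siblings have different colours and a first child has the colour of its parent. If $v$ has the children $v_1,\dots,v_l$, we put
\[
\omega(v):=1+\omega(v_1)-\omega(v_2)+\dots+\omega(v_l),\qquad \hgt(v):=1+\max_i\hgt(v_i).
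\]
Both numbers are $1$ for a leaf. An odd forest is \emph{balanced} if $\omega=\hgt$ and the vertices of each height have alternating colours from left to right.

\begin{thm}\label{thB}
Let $n=2m$ and $I=\{m\}$. There are a set $\cT_m$ of odd forests with $m$ vertices and a $J^0$-equivariant bijection
\[
\Vhs\times\cT_m\longrightarrow\Irr(X_I),\qquad(\Lambda,T)\longmapsto Z(\Lambda,T),
\]
with the following properties.
\begin{enumerate}
\item We have $\dim Z(\Lambda,T)=m^2+\sum_{v\in T}\omega(v)$.
\item The stabilizer of $Z(\Lambda,T)$ is the hyperspecial group fixing $\Lambda$. The explicit dense subset of Definition \ref{stratum} maps onto a Deligne--Lusztig variety for $\Sp_{2n}$.
\item Every balanced forest with $m$ vertices belongs to $\cT_m$.
\end{enumerate}
\end{thm}

\begin{cor}\label{corB}
Let $n=2m$ and $I=\{m\}$.
\begin{enumerate}
\item For every partition $\lambda$ of $m$ there is an irreducible component of dimension $m^2+\sum_i\lambda_i(\lambda_i+1)/2$.
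\item We have $2^{\lfloor m/2\rfloor}\le\#\cT_m\le4^m$.
\item For $m\le4$ the set $\cT_m$ consists of all odd forests with $m$ vertices. Thus for $n=2,4,6,8$ there are exactly $2,4,8,18$ orbits of irreducible components.
\end{enumerate}
\end{cor}

\subsection{Main theorem: global results}

Let $p$ be odd, $K_p$ of type $I$, and $K^p$ sufficiently small. Let $\bG'$ be the group of self-quasi-isogenies of a supersingular point, so that $\bG'_{\Q_p}\cong\GSp_{2n}$. Put
\[
h:=\#\,\bG'(\Q)\backslash\bG'(\A_f)/\GSp_{2n}(\Z_p)K^p .
\]

\begin{thm}\label{thC}
\begin{enumerate}
\item The locus $\sS_K^{\mathrm{ss}}$ has dimension $n(n+1)/2-r(r+1)/2$, and it has exactly $2h$ components of this dimension. It is equidimensional if and only if $n=1$ or $(n,I)=(2,\{1\})$.
\item Every irreducible component has dimension at least $\lfloor(n+1)^2/4\rfloor$.
\item For $n=2m$ and $I=\{m\}$ the bound in (ii) is attained, and the total number of components is $2h\cdot\#\cT_m$.
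\end{enumerate}
\end{thm}

\begin{rem}
(i) We do not determine $\cT_m$ for $m\ge5$. It lies between the balanced forests and the odd forests, and not every odd forest occurs (Remark \ref{notall}).

(ii) For $n=2$, Theorem \ref{thA} agrees with \cite{Wang2} at the Iwahori level. The arXiv version of that paper states that the space of level $\{0,2\}$ is purely $2$-dimensional. We obtain a different answer there: $Y_{\{0,2\}}$ is the $3$-dimensional Lagrangian Grassmannian, and its inclusion in $X_I$ is immediate from the definitions.
\end{rem}

\begin{sotp}
Following G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR}, we intersect $X_I$ with semi-infinite orbits. Lang's theorem then transfers the problem to a subvariety $C$ of the local model. The codimension of $C$ is at least that of a Schubert condition on two isotropic subspaces. The inverse of $C$ has the same dimension and satisfies the opposite Schubert condition. Adding the two estimates gives the dimension formula.

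At the self-dual level, $C$ consists of triangular matrices of square zero. As in Melnikov's work \cite{Mel}, their Borel orbits are described by matchings, and this produces the forests. We locate each component in a hyperspecial Schubert cell, as Xiao and Zhu \cite{XZ} do for unramified groups. It was known from \cite{ZZ} that stabilizers of components are parahoric. Finally we bound the local dimension of $X_I$ by the Jordan type of a Hasse--Witt operator. This step uses the relation between Jordan types and families of disjoint paths found by Gansner \cite{Gan} and Saks.
\end{sotp}

\begin{oftp}
Section \ref{s:rz} describes $X_I$ by lattice chains. Sections \ref{s:loc} and \ref{s:dl} prove Theorem \ref{thA}. Section \ref{s:sd} proves Theorem \ref{thB} and Corollary \ref{corB}, and Section \ref{s:gl} proves Theorem \ref{thC}.
\end{oftp}

\subsection{Notation}
Put $k=\overline{\mathbb F}_p$, $W=W(k)$ and $K_0=W[1/p]$, with Frobenius $\sigma$. We fix a symplectic $\Q_p$-space $V$ of dimension $2n$ and put $N=V\otimes K_0$. A lattice or subspace of $N$ is \emph{rational} if it is $\sigma$-stable, and $L^\vee$ is the dual of a lattice $L$. Varieties are identified with their $k$-points. We write
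\[
\Delta(a):=a(a+1)/2,\qquad d:=\Delta(n)-\Delta(r).
\]

\section{Rapoport--Zink space for $\GU_n(D)$}\label{s:rz}

\subsection{Lattice chains}
Put $\tilde I=\pm I+2n\Z$. This set is stable under $j\mapsto-j$ and $j\mapsto j+n$.

\begin{dfn}
A \emph{chain} is an increasing family $L=(L_j)_{j\in\tilde I}$ of $W$-lattices in $N$ such that $L_j^\vee=L_{-j}$, $L_{j-2n}=pL_j$, and $L_j/L_i$ has length $j-i$ for $i\le j$. We write $L\sim L'$ if $L'_j\subset L_{j+n}$ for all $j$.
\end{dfn}

By duality the relation $\sim$ is symmetric. The chains form a partial affine flag variety $\Fl_I$ of $\Sp(N)$, which is an ind-perfect scheme \cite{Zhu,BS}. If $\tau\in\GSp(V)$ has multiplier $p$, then
\[
\theta(L)_j:=\tau L_{j+n}
\]
defines an automorphism $\theta$ of $\Fl_I$. It commutes with $\sigma$ and preserves $\sim$.

\subsection{The Rapoport--Zink space}
Write $D=\Q_{p^2}[\Pi]$ with $\Pi^2=p$ and $\Pi\alpha=\bar\alpha\Pi$. We use the involution given by $\Pi^*=\Pi$ and $\alpha^*=\bar\alpha$. On $N\oplus N$ put
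\[
\alpha(a,b)=(\alpha a,\bar\alpha b),\quad \Pi(a,b)=(pb,a),\quad F=\Pi\sigma,\quad
\langle(a,b),(a',b')\rangle=(a,b')+(b,a').
\]
This is a polarized $D$-isocrystal of slope $1/2$, and its group of similitudes is $\GSp(V)$.

The space $\M_I$ of \cite[Definition 3.21]{RZ} classifies self-dual chains $(\mathcal X_j)_{j\in\tilde I}$ of $p$-divisible $O_D$-modules of height $4n$ satisfying the Kottwitz condition, framed by this isocrystal. Here $\mathcal X_i\to\mathcal X_j$ has height $2(j-i)$, the map $\mathcal X_{j-n}\to\mathcal X_j$ is identified with $\Pi$, and $\mathcal X_j$ is dual to $\mathcal X_{-j-n}$. The framing respects polarizations up to a scalar, which has valuation $i$ on $\M_I^{(i)}$. We use the same definition for $p=2$. Then too $\M_I^{(i)}$ is representable, since it is a closed subfunctor of the corresponding space without polarization.

\begin{prop}
We have $X_I\cong\{L\in\Fl_I\mid L\sim\sigma L\}$, equivariantly for $J^0$.
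\end{prop}

\begin{proof}
The Dieudonn\'e lattices $\D_j$ of a point split under the action of $\Z_{p^2}$. The relation $\Pi\D_j=\D_{j-n}$ says that $\D_j=L_j\oplus L_{j+n}$ with $L_{j-2n}=pL_j$. Self-duality becomes $L_j^\vee=L_{-j}$. Stability under $F$ and $pF^{-1}=\Pi\sigma^{-1}$ becomes $\sigma^{\pm1}L_j\subset L_{j+n}$. The Kottwitz condition says that every $L_{j+n}/L_j$ has length $n$, so the condition on heights says that $L_j/L_i$ has length $j-i$. The same translation applies over perfect rings by Dieudonn\'e theory \cite[Theorem D]{Lau}; compare \cite[Proposition 3.11]{Zhu}.
\end{proof}

From now on we write $X=X_I$. Its irreducible components are projective by \cite[Proposition 2.32]{RZ}.

\section{Local model and the dimension bound}\label{s:loc}

\subsection{Local model and semi-infinite orbits}
Fix a symplectic basis $e_{\pm1},\dots,e_{\pm n}$ of $V$, with $(e_{-i},e_i)=1$ for $i>0$. A chain $x$ is \emph{diagonal} if all $x_j$ are spanned by multiples of the $e_i$. In that case we say that $e_i$ \emph{jumps} in $x_{j'}/x_j$ if $x_j\cap K_0e_i\ne x_{j'}\cap K_0e_i$. We take the similitude defining $\theta$ to be diagonal.

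The set $\Ml(x):=\{L'\mid L'\sim x\}$ is the special fibre of the standard local model for $\GSp_{2n}$, by means of the subspaces $L'_j/x_{j-n}\subset x_{j+n}/px_{j+n}$. It is the union of the Schubert varieties of the translations in the admissible set. We use this in the following form.

\begin{thm}[\cite{KR}, \cite{Gor}]\label{locmod}
For every level and every diagonal $x$, the variety $\Ml(x)$ has pure dimension $\Delta(n)$. Each of its irreducible components contains a chain $(\tau x_{j+n})_j$, where $\tau$ is a diagonal similitude with multiplier $p$ and entries in $\{1,p\}$.
\end{thm}

Let $\cF_l\subset N$ be the span of the $e_i$ with $i\le l$, so that $\cF_0$ is Lagrangian. Let $U\subset\Sp(N)$ be the unipotent radical of the stabilizer of this flag. By the Iwasawa decomposition, $\Fl_I$ is the disjoint union of the locally closed orbits $Ux$ with $x$ diagonal. The orbit of a chain is determined by the lattices which it induces on the graded pieces of $\cF_\bullet$.

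Let $x$ be diagonal, and let $H$ be one of $U$, $U(W)$ and $\Sp_{2n}(W)$. The stabilizer $H_x$ is connected. For an $H_x$-stable subset $C\subset\Ml(x)\cap Hx$ put
\[
X_H(C):=\{gx\mid g\in H,\ g^{-1}\sigma(g)x\in C\},\qquad C^{-1}:=\{g^{-1}x\mid g\in H,\ gx\in C\}.
\]
Then $C^{-1}\subset\Ml(x)$ and $X_H(\Ml(x)\cap Hx)=X\cap Hx$.

\begin{lem}\label{lang}
Let $C$ be irreducible, locally closed and $H_x$-stable.
\begin{enumerate}
\item The set $X_H(C)$ is non-empty of pure dimension $\dim C$, and $H^\sigma$ permutes its components transitively. If $C'\subset C$ is dense and $H_x$-stable, then $X_H(C')$ is dense in $X_H(C)$.
\item The set $C^{-1}$ is irreducible of dimension $\dim C$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H=U$, choose a rational diagonal conjugate $H_1$ of $U(W)$ with $U_x\subset H_1$ and $C\subset H_1x$. By Lang's theorem, $X_U(C)$ is a disjoint union of $U^\sigma$-translates of $X_{H_1}(C)$. So we may assume that $H$ is bounded. After dividing by a congruence subgroup, $H$ is a connected group of finite dimension.

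The preimage $\Omega\subset H$ of $C$ is irreducible. We have $C=\Omega/H_x$ and $C^{-1}=\Omega^{-1}/H_x$, which gives (ii). The preimage of $\Omega$ under the Lang map is a finite \'etale $H^\sigma$-torsor over $\Omega$, and its quotient by $H_x$ is $X_H(C)$. This gives (i).
\end{proof}

Each component of $X$ has a dense open subset in a single orbit $Ux$. Hence it is the closure of a component of $X_U(C)$, for an irreducible component $C$ of $\Ml(x)\cap Ux$.

\subsection{Two isotropic subspaces}
For a chain $L$ and $\gamma\in\Z$ put
\[
E_\gamma(L):=L_{\gamma n+r}/L_{\gamma n-r}.
\]
This is a symplectic $k$-space of dimension $2r$ under the form $p^{\gamma+1}(\,,\,)$. Multiplication by $p$ identifies $E_{\gamma+2}$ with $E_\gamma$, so we read $\gamma$ modulo $2$.

Let $L\sim L'$. The inclusions induce maps
\[
f\colon E_{\gamma-1}(L')\to E_\gamma(L),\qquad f'\colon E_\gamma(L)\to E_{\gamma+1}(L').
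\]
They are adjoint to each other, and $f'f=0$ because $r\le n$. Therefore
\[
A_\gamma(L,L'):=\Ima f\subset E_\gamma(L)
\]
is isotropic, and $f'$ induces an isomorphism
\begin{equation}\label{iso}
E_\gamma(L)/A_\gamma(L,L')^\perp\xrightarrow{\ \cong\ }A_{\gamma+1}(L',L).
\end{equation}

\begin{lem}\label{corank}
The locus of $L'\in\Ml(x)$ with $\dim A_\gamma(x,L')=r-q_\gamma$ for $\gamma=0,1$ has dimension at most $\Delta(n)-\Delta(q_0)-\Delta(q_1)$.
\end{lem}

\begin{proof}
We may assume $r>0$. A refinement of a chain to the level $I\cup\{0,n\}$ is a choice of Lagrangians in $E_0$ and $E_1$. Fix a refinement $\tilde x$ of $x$, given by $R_0,R_1$. A refinement $(R'_0,R'_1)$ of $L'$ lies in $\Ml(\tilde x)$ if and only if $f'(R_\gamma)\subset R'_{\gamma+1}$ for both $\gamma$. This holds whenever each $R'_{\gamma+1}$ contains $A_{\gamma+1}(L',x)$, which is isotropic of dimension $r-q_\gamma$.

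So over the given locus the fibres of $\Ml(\tilde x)\to\Ml(x)$ have dimension at least $\Delta(q_0)+\Delta(q_1)$. Now apply Theorem \ref{locmod} to $\tilde x$.
\end{proof}

The images of the modules $L_{\gamma n+r}\cap\cF_l$ filter $E_\gamma(L)$ by a complete symplectic flag. The \emph{jump set} of a subspace or quotient is the set of $l$ at which the induced filtration jumps. Let $\Gamma$ be the jump set of $E_\gamma(L)$ itself.

The isotropic subspaces with a given jump set $S$ form a Schubert cell. Counting roots, we find that its codimension in the isotropic Grassmannian is
\begin{equation}\label{codim}
c(S)=\#\{a\le b\text{ in }S\mid a+b<0\}+\#\{(a,b)\in S\times(\Gamma\setminus\pm S)\mid a<b\}.
\end{equation}

\subsection{The upper bound}
Let $Q\subset\Sp(N)$ be the parahoric subgroup fixing $x$ and the flags in $E_0(x)$ and $E_1(x)$.

\begin{prop}\label{bound}
Let $C$ be an irreducible component of $\Ml(x)\cap Ux$. Let $S_\gamma$ be the jump set of $A_\gamma(x,L')$ for generic $L'\in C$. Then $\dim C\le d$.

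If equality holds, then $\#S_0=\#S_1=r$ and $c(S_0)+c(S_1)=\Delta(r)$, and the closure $\overline C$ is $Q$-stable.
\end{prop}

\begin{proof}
Write $\#S_\gamma=r-q_\gamma$. The map $L'\mapsto(A_0,A_1)$ is equivariant for the stabilizer of $x$, and this group acts transitively on the product of the two isotropic Grassmannians. Let $\Sigma\subset\Ml(x)$ be the locus where the jump sets are $S_0,S_1$. Lemma \ref{corank} gives
\begin{equation}\label{est1}
\dim C\le\dim\Sigma\le\Delta(n)-\sum_\gamma\bigl(\Delta(q_\gamma)+c(S_\gamma)\bigr).
\end{equation}
Let $S'_\gamma$ be the generic jump set of $A_\gamma(L',x)$. If $L'=ux$ with $u\in U$, then $u^{-1}$ carries $(L',x)$ to $(x,u^{-1}x)$ and preserves $\cF_\bullet$. The same estimate for $C^{-1}$ and Lemma \ref{lang} (ii) therefore give
\begin{equation}\label{est2}
\dim C\le\Delta(n)-\sum_\gamma\bigl(\Delta(q_\gamma)+c(S'_{\gamma+1})\bigr).
\end{equation}

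The isomorphism \eqref{iso} maps each filtration step into the corresponding step, and its source has jump set $-S_\gamma$. Hence there is a bijection $a\mapsto a'$ from $S_\gamma$ to $S'_{\gamma+1}$ with $a'\le-a$. For $a,b\in S_\gamma$ we have $a+b\ne0$. So one of $a+b$ and $a'+b'$ is negative, and in particular one of $a$ and $a'$ is negative. A negative element contributes at least $q_\gamma$ to the second term of \eqref{codim}. Thus
\[
c(S_\gamma)+c(S'_{\gamma+1})\ge\Delta(r-q_\gamma)+q_\gamma(r-q_\gamma)=\Delta(r)-\Delta(q_\gamma).
\]
Adding \eqref{est1} and \eqref{est2}, we obtain
\[
2\dim C\le2d-\Delta(q_0)-\Delta(q_1).
\]

If $\dim C=d$, then $q_0=q_1=0$ and equality holds throughout \eqref{est1}. So $\overline C$ is an irreducible component of the $Q$-stable set $\overline\Sigma$. It is $Q$-stable because $Q$ is connected.
\end{proof}

\section{Deligne--Lusztig varieties and components of maximal dimension}\label{s:dl}

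\subsection{The varieties attached to hyperspecial vertices}
We identify $\Vhs$ with the set of rational lattices $\Lambda\subset N$ such that $\Lambda^\vee=p^\gamma\Lambda$ with $\gamma\in\{0,1\}$. We call $\gamma$ the \emph{type} of $\Lambda$, and put
\[
Y_\Lambda:=\{L\in X\mid L_{\gamma n-r}\subset\Lambda\}.
\]
The automorphism $\theta$ exchanges the two types.

We use the following criterion of Bonnaf\'e and Rouquier \cite[Theorem 2]{BR}. Let $P$ be a rational parabolic subgroup of $\Sp_{2n}$ over $\Fp$. The Deligne--Lusztig variety $\{gP\mid g^{-1}\sigma(g)\in PwP\}$ is irreducible unless $P$ and $w$ lie in a common proper parabolic subgroup.

\begin{prop}\label{Ylam}
The variety $Y_\Lambda$ is isomorphic to $Y_I$. It is the closure of an irreducible Deligne--Lusztig variety of dimension $d$.
\end{prop}

\begin{proof}
We may assume that $\Lambda$ has type $0$. The chains with $L_{-r}\subset\Lambda$ correspond to the isotropic flags $R_j=L_j/\Lambda$ $(j\in I)$ in $p^{-1}\Lambda/\Lambda$. For two such chains, the inclusion $L'_j\subset L_{j+n}$ is automatic when $j\in-I$. For $j\in I$ it reads $R'_j\subset R_{n-j}^\perp$. This proves the first assertion.

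Fix $R_\bullet$ and refine it to a complete symplectic flag, indexed by $\pm1,\dots,\pm n$. The condition on $R'_j$ says that its jump set is componentwise at most $\{1,\dots,j\}$. This is the Bruhat order \cite[Theorem 2.6.1 and \S8.1]{BB}, so the $R'_\bullet$ form a Schubert variety. On its open cell $R'_{n-r}$ determines the flag. Hence the dimension is $\Delta(n-r)+r(n-r)=d$. On this cell $R'_j\ne R_j$ for all $j>0$, so the criterion applies.
\end{proof}

\subsection{The case of equality}

\begin{prop}\label{top}
Every irreducible component of $X$ of dimension $d$ is one of the $Y_\Lambda$.
\end{prop}

\begin{proof}
Let the component come from $C\subset\Ml(x)\cap Ux$. It suffices to find $\Lambda\in\Vhs$, of type $\gamma$ say, such that $x_{\gamma n-r}\subset\Lambda$ and $u\Lambda=\Lambda$ whenever $u\in U$ and $ux$ is generic in $C$. Indeed, for generic $gx\in X_U(C)$ the lattice $g\Lambda$ is then rational, and $gx\in Y_{g\Lambda}$. A component meets only finitely many of these varieties, so it equals one of them.

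Let $j<j'$ be consecutive elements of $\tilde I$ such that $e_n$ jumps in $x_{j'}/x_j$. The lattice $\Xi=\sum_{L'\in\overline C}L'_j$ is $Q$-stable by Proposition \ref{bound}. The lattices stable under an Iwahori subgroup are totally ordered. Since $C\subset Ux$, we have $\Xi\subset x_j+\cF_{n-1}$. Hence
\begin{equation}\label{xi}
x_j\subset\Xi\subsetneq x_{j'}.
\end{equation}

\textbf{Case 1: $r=0$.} The group $Q$ acts irreducibly on $x_{j'}/x_j$, so $L'_j=x_j$ on $\overline C$. Now $\overline C$ is a component of $\Ml(x)$, and Theorem \ref{locmod} gives $x_j=\tau x_{j+n}$. Consequently $e_i$ and $e_{-i}$ never both jump in $x_{j+n}/x_j$. In other words, the intervals $(j,j+n]$ and $(-j-n,-j]$ are disjoint modulo $2n$. This forces $j\in n\Z$, and we take $\Lambda=x_0$ or $\Lambda=x_n$ accordingly.

\textbf{Case 2: $r>0$.} Suppose that $\gamma n+r\le j<j'\le(\gamma+1)n-r$ for some $\gamma$. Then \eqref{xi} gives $A_{\gamma+1}(x,L')=0$, contrary to $\#S_{\gamma+1}=r$. After applying $\theta$ and periodicity we may therefore assume $(j,j')=(-r,r)$.

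Then $n\notin S_0$, so $-n\in S_0$ and $c(S_0)>0$. Hence $c(S_1)<\Delta(r)$, and $S_1$ contains an element $b>0$.

We claim that $S_0$ contains no element $a>0$. Suppose that it does. Being $Q$-stable, $\overline C$ is the closure of the $Q$-orbit of a diagonal chain $x'$. The subspace $A_\gamma(x,x')$ is the coordinate subspace with index set $S_\gamma$. Let $N_1$ be the span of $e_{\pm a},e_{\pm b}$, and put $N_2=N_1^\perp$. Write $x=x^1\oplus x^2$ and $x'=x'^1\oplus x'^2$ accordingly.

The vectors $e_{\pm a}$ jump in $E_0(x)$ and in $E_1(x')$. The vectors $e_{\pm b}$ jump in $E_1(x)$ and in $E_0(x')$. So $x^2$ and $x'^2$ have graded pieces of equal dimensions, and they lie in the same affine flag variety of $\Sp(N_2)$. The group $Q\cap\Sp(N_2)$ contains an Iwahori subgroup fixing $x^2$, and every Schubert variety contains the base point. It follows that
\[
x'':=x'^1\oplus x^2\in\overline C .
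\]
Since $a\in S_0$, the lattice $x''_r$ contains $x_r\cap K_0e_a$. Since $b\in S_1$, it contains $x_{n+r}\cap K_0e_b$, which is strictly larger than $x_r\cap K_0e_b$. So the image of $x''_r$ in $N/\cF_0$ strictly contains that of $x_r$. However, the volume of the image of $L'_r$ is constant on $Ux$ and can only drop under specialization. This contradiction proves the claim.

Put $\Lambda=x_{-r}+(x_r\cap\cF_0)$, a rational self-dual lattice. Let $L'=ux\in C$ be generic. By the claim, $A_0(x,L')=\Lambda/x_{-r}$. By \eqref{xi} we have $L'_{-r}\subset x_r$. The image of $L'_{-r}$ in $E_0(x)$ is isotropic and contains the Lagrangian $A_0(x,L')$. Hence $L'_{-r}\subset\Lambda\subset L'_r$. The lattices $\Lambda\cap\cF_0\subset L'_r\cap\cF_0$ both have the volume of $x_r\cap\cF_0$, so they coincide. Thus
\[
u\Lambda=L'_{-r}+(L'_r\cap\cF_0)\subset\Lambda,
\]
and equality holds.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
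Part (i) follows from Lemma \ref{lang} and Propositions \ref{bound} and \ref{Ylam}.

The stabilizer of $Y_\Lambda$ in $\Sp(V)$ is compact and contains the maximal compact subgroup fixing $\Lambda$. So $Y_\Lambda$ determines $\Lambda$, and (ii) follows from Proposition \ref{top}.

We turn to (iii). Let $n=1$. If $L_0\ne\sigma L_0$, then $L_1=L_0+\sigma L_0=\sigma L_1$. So the $Y_\Lambda$ cover $X$. The case $(n,I)=(2,\{1\})$ is Theorem \ref{thB} (i) for $m=1$, whose proof does not use the present statement.

In the remaining cases we construct a point outside all $Y_\Lambda$. A point of a variety $Y_\Lambda$ of type $\gamma$ satisfies:
\begin{itemize}
\item[$(*_\gamma)$] the form $p^\gamma(\,,\,)$ is integral on $\sum_i\sigma^iL_{\gamma n-r}$.
\end{itemize}
Start with a diagonal chain $x$. Each of the following changes to an orthogonal summand keeps the chain in $X$ and destroys $(*_1)$.
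\begin{itemize}
\item[(a)] Let $n>2r$, and let $j$ precede $n-r$ in $I$. Take a plane $\langle e_i,e_{-i}\rangle$ with $e_i$ jumping in $x_{n-r}/x_j$. On this plane the chain equals a self-dual lattice $\Lambda'$ for the indices in $[-j,j]$. For the indices $n\pm r$ it is given by a line in $p^{-1}\Lambda'/\Lambda'$. Replace this line by an irrational one.
\item[(b)] Let $r>0$. Take the sum of a plane jumping in $E_0(x)$ and a plane jumping in $E_1(x)$. Up to reindexing it carries a chain for $(n,I)=(2,\{1\})$. Replace this chain by a point of a Fermat surface of type $0$ whose line lies in no rational Lagrangian.
\end{itemize}
Conjugating by $\theta$ gives changes (a$'$) and (b$'$) which destroy $(*_0)$. We perform two changes in mutually orthogonal summands. We use (a) and (a$'$) if $n-2r\ge2$. We use (a) and (b$'$) if $n-2r=1$ and $r\ge1$. We use (b) and (b$'$) if $n=2r\ge4$. The resulting point lies in no component of dimension $d$. \qed

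\section{Irreducible components at the self-dual level}\label{s:sd}

In this section $n=2m$ and $I=\{m\}$, so $r=m$.

\subsection{Coloured forests}
Fix a diagonal chain $x$ and write $E_\gamma=E_\gamma(x)$. Every $e_i$ jumps in exactly one $E_\gamma$. We call $\gamma$ the \emph{colour} of $i$; it is also the colour of $-i$. Let $\varepsilon_i\in p^\Z e_i$ generate $x_{3m}\cap K_0e_i$. These vectors identify $x_{3m}/x_{-m}$ with $E_0\oplus E_1$.

For $L'\in\Ml(x)\cap Ux$, the subspace $L'_m/x_{-m}$ is the graph of a map $\phi\colon E_0\to E_1$ which lowers the filtration. Conversely, take such a map, lift it to a triangular matrix over $W$, and let $\phi^*$ be its adjoint. The corresponding lattice and its dual have the bases
\begin{equation}\label{bases}
\{\varepsilon_a+\phi\varepsilon_a,\ p\varepsilon_b\}\qquad\text{and}\qquad\{p\varepsilon_a,\ p\varepsilon_b-\phi^*\varepsilon_b\},
\end{equation}
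where $a$ has colour $0$ and $b$ has colour $1$. They belong to a chain if and only if $\phi\phi^*$ and $\phi^*\phi$ vanish modulo $p$. This chain lies in $Ux$ because the bases are triangular. We have $A_0(x,L')=\Ima\phi^*$ and $A_1(x,L')=\Ima\phi$.

We regard $\phi$ as a non-degenerate tensor in $A_0\otimes A_1$. Then $\Ml(x)\cap Ux$ becomes
\[
\cN=\Bigl\{\phi\in\bigoplus_{a+b<0}k\,\varepsilon_a\otimes\varepsilon_b\subset E_0\otimes E_1\Bigm| A_0\text{ and }A_1\text{ are isotropic}\Bigr\}.
\]

Let $B_x\subset\Sp(N)$ be the stabilizer of $x$ and $\cF_\bullet$. It acts by $\phi\mapsto b_1\phi(1+\nu\phi)^{-1}b_0^{-1}$. Here $b_\gamma$ lies in the Borel subgroup of $\Sp(E_\gamma)$ and $\nu\colon E_1\to E_0$ lowers the filtration. All pairs $(b_0,b_1)$ occur with $\nu=0$.

Let $\phi$ have rank $m$. We can move $A_0,A_1$ to coordinate subspaces, with index sets $S_0,S_1$. What remains of the action is by triangular changes of basis in $A_0$ and $A_1$, and all of these occur. By the Bruhat decomposition the orbit contains exactly one tensor of the form
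\begin{equation}\label{mono}
\sum_{a\in S_0}\varepsilon_a\otimes\varepsilon_{a'},
\end{equation}
where $a\leftrightarrow a'$ is a bijection between $S_0$ and $S_1$ with $a+a'<0$.

The set $S=S_0\sqcup S_1$ contains exactly one of $\pm i$ for every $i$. We encode it as a \emph{word} of coloured brackets in the positions $n,n-1,\dots,1$, read in this order. Position $i$ carries an opening bracket if $-i\in S$, and a closing bracket if $i\in S$.

Suppose that the word is a correct bracket sequence and that mates have different colours. Then it defines a \emph{coloured forest} $T$. The vertices are the pairs of mates, ordered by nesting, and a vertex has the colour of its opening bracket. We put
\[
\omega(v):=\sum_{v'}\pm1,
\]
where $v'$ runs over $v$ and its descendants, and the sign is $+$ when $v'$ has the colour of $v$. For odd forests this agrees with the definition in the introduction.

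Let $O_T$ be the orbit of the tensor \eqref{mono} which pairs the mates. Let $\cN_T\supset O_T$ be the set of all $\phi\in\cN$ with the jump sets $S_0,S_1$.

\begin{lem}\label{forests}
\begin{enumerate}
\item Every component of $\cN$ is the closure of an orbit $O_T$, and this orbit is open in $\cN$.
\item The set $\cN_T$ is irreducible of dimension $m^2+\sum_{v\in T}\omega(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $\rk\phi<m$. The Lagrangian $\cF_0E_\gamma$ induces a Lagrangian in $A_\gamma^\perp/A_\gamma\ne0$. So there is a vector $z_\gamma\in\cF_0E_\gamma\cap A_\gamma^\perp$ outside $A_\gamma$. For $t\ne0$ the tensor $\phi+tz_0\otimes z_1$ lies in $\cN$ and has larger rank. Hence the tensors of rank $m$ are dense. They form finitely many orbits, so every component has a dense orbit, which is open in $\cN$. Let $\phi$ be its representative \eqref{mono}.

There are no $a,b\in S_\gamma$ with
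\begin{equation}\label{forbid}
a+b<0,\qquad a'<b,\qquad b'<a.
\end{equation}
Otherwise consider the root group $\varepsilon_a\mapsto\varepsilon_a+t\varepsilon_{-b}$, $\varepsilon_b\mapsto\varepsilon_b\pm t\varepsilon_{-a}$ of $\Sp(E_\gamma)$, which consists of transvections if $a=b$. It moves $\phi$ inside $\cN$ and changes $S_\gamma$, contradicting openness.

In each pair $\{|a|,|a'|\}$ the earlier bracket is an opening one, since $a+a'<0$. The later one is closing, by \eqref{forbid} with $a=b$.

Suppose that two pairs $\{i_1,i_3\}$ and $\{i_2,i_4\}$ cross, with $i_1>i_2>i_3>i_4$. If $i_2$ and $i_3$ have the same colour, then $a=-i_2$ and $b=i_3$ satisfy \eqref{forbid}. Otherwise we add to $\phi$ a non-zero multiple of the tensor product of $\varepsilon_{-i_2}$ and $\varepsilon_{i_3}$. The result lies in $\cN$. The submatrix with indices at least $-i_2$ on one side and at least $i_3$ on the other gains rank, so the orbit changes. This again contradicts openness. Hence the pairs are the mates of a bracket sequence.

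(ii) The set $\cN_T$ is open in a vector bundle over a product of two Schubert cells. Its dimension is
\[
\sum_\gamma\#\{a\le b\text{ in }S_\gamma\mid a+b>0\}+\#\{(a,b)\in S_0\times S_1\mid a+b<0\}.
\]
This is the number of pairs of positions $i\ge i'$ such that
\begin{equation}\label{count}
\text{the colours agree and $i$ is closing, or the colours differ and $i$ is opening.}
\end{equation}
One vertex contributes $2$. Two vertices contribute a further $2$ if they are not nested. If they are nested, they contribute $3$ when their colours agree and $1$ otherwise. Summing gives the formula.
\end{proof}

\subsection{Only odd forests occur}
Let $Z$ be a component of $X$. For every rational complete symplectic flag, Lemmas \ref{lang} and \ref{forests} attach to $Z$ a coloured forest $T$, and $\dim Z=\dim\cN_T$. Its word records the jump sets of $A_\gamma(L,\sigma L)$ for generic $L\in Z$.

\begin{lem}\label{odd}
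Two adjacent brackets of this word have different colours if and only if they are mates. Equivalently, $T$ is odd and is coloured as in the introduction.
\end{lem}

\begin{proof}
Suppose that the positions $i+1$ and $i$ have different colours and do not carry ``$(\,)$''. For $\phi\in\cN_T$, the entry of $\phi$ or $\phi^*$ leading from $\varepsilon_{i+1}$ to $\varepsilon_i$ vanishes. Indeed, otherwise both $i$ and $-i-1$ would lie in $S$.

Let $L\in Z$ be generic. By \eqref{bases}, $L$ and $\sigma L$ induce the same lattices in the plane $\cF_{i+1}/\cF_{i-1}$. These lattices are therefore rational, and constant on a dense open subset of $Z$. They form a chain whose steps have alternating colours. Choose a rational line in the plane which jumps in the colour of $i+1$. Replace $\cF_i$ by the preimage of this line, and change $\cF_i^\perp$ accordingly.

Each $E_\gamma(L)$ has just one jump between $\cF_{i-1}$ and $\cF_{i+1}$, so its flag is unchanged apart from the numbering. Hence the word of $Z$ for the new flag arises by interchanging the two coloured brackets.

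If the brackets were ``$(\,($'' or ``$)\,)$'', some bracket now has the colour of its mate, which is impossible. If they were ``$)\,($'', the count \eqref{count} increases by one, although it equals $\dim Z$ for both flags. This proves the first assertion.

The assertion says that the first and the last child of a vertex have its colour, and that consecutive siblings and consecutive roots have different colours. This is the second formulation.
\end{proof}

\subsection{The hyperspecial vertex}
For a coloured forest $T$ define $u_T\in U$ by
\[
u_T(z)=z+p\sum_{a\in S}(\varepsilon_a,z)\,\varepsilon_{a'} .
\]
This map is symplectic, because $a\mapsto a'$ is an involution of $S$ and the $\varepsilon_a$ with $a\in S$ span a Lagrangian. By \eqref{bases}, the chain $u_Tx$ is the representative \eqref{mono} of $O_T$.

\begin{dfn}\label{stratum}
Let $T$ be odd and let $\Lambda=\bigoplus We_i$. For $i>0$ let $w_i$ be the number of pairs ``$(\,)$'' among the last $i$ brackets, and put $w_{-i}=-w_i$. Let $x$ be the chain with
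\[
x_m=\bigoplus_i p^{\lfloor-w_i/2\rfloor}We_i,\qquad x_{-m}=\bigoplus_i p^{\lceil-w_i/2\rceil}We_i .
\]
It colours $T$ as in Lemma \ref{odd}, and the last bracket has colour $1$. With $H=\Sp(\Lambda)$ we put
\[
Z^\circ(\Lambda,T):=\{gx\mid g\in H,\ g^{-1}\sigma(g)\in H_xu_TH_x\},
\]
and we let $Z(\Lambda,T)$ be its closure. This is independent of the rational symplectic basis of $\Lambda$. For $\Lambda$ of type $1$ we transport the definition by $\theta$.
\end{dfn}

In the basis $e_i$, the term of $u_T$ belonging to $a$ has the coefficient $\pm p^{-(w_a+w_{a'}+1)/2}$. The integer $w_a+w_{a'}$ is odd and negative. So $u_T\in U(W)$, and the coefficient is a unit for every leaf.

The sequence $w_i$ is non-decreasing. Hence $B_x\subset H$, and $H_x$ contains the $W$-points of the Borel subgroup opposite to $U$. In particular $U(W)x$ is open in $Hx$. The image $P$ of $H_x$ in $\Sp(\Lambda/p\Lambda)$ is the stabilizer of the subspaces $\langle e_i\mid w_i\ge c\rangle$ for $1\le c\le w_n$.

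\begin{lem}\label{irred}
The variety $Z^\circ(\Lambda,T)$ is irreducible. It maps onto the Deligne--Lusztig variety attached to $P\bar u_TP$, where $\bar u_T$ is the reduction of $u_T$.
\end{lem}

\begin{proof}
For each $c$ there is a leaf whose brackets have $w=c$ and $w=c-1$. So $\bar u_T$ preserves none of the subspaces defining $P$, and the Deligne--Lusztig variety is irreducible by \cite{BR}.

Put $\Omega=H_xu_TH_x$ and $\bar\Omega=P\bar u_TP$, and let $\mathcal L$ be the Lang map. We work modulo a deep congruence subgroup. We have just seen that $\mathcal L^{-1}(\bar\Omega)$ is irreducible. The map $\Omega\to\bar\Omega$ of homogeneous spaces has irreducible fibres, because $P\cap\bar u_TP\bar u_T^{-1}$ and $\Ker(H_x\to P)$ are connected. Hence $\Omega\times_{\bar\Omega}\mathcal L^{-1}(\bar\Omega)$ is irreducible and maps onto $\mathcal L^{-1}(\bar\Omega)$.

This fibre product is the quotient of $\mathcal L^{-1}(\Omega)$ by the first congruence subgroup of $H^\sigma=\Sp_{2n}(\Z_p)$. That subgroup therefore permutes the components of $Z^\circ(\Lambda,T)$ transitively. So the stabilizer of a component maps onto $\Sp_{2n}(\Fp)$. For $n\ge2$ and every $p$, a closed subgroup of $\Sp_{2n}(\Z_p)$ with this property is the whole group \cite[Theorem 1]{LSTX}. Thus there is only one component.
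\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}, except (iii)]
Let $Z$ be a component of $X$ with coloured forest $T$. Applying $\theta$, we may assume that the last bracket has colour $1$. Diagonal chains with the same colouring are conjugate under the rational diagonal torus. So we may assume that $Z$ is the closure of a component of $X_U(O_T)$, with $x$ as in Definition \ref{stratum}.

The orbit $O_T=B_xu_Tx$ lies in $U(W)x$ and is open in $\Ml(x)\cap Ux$. It is therefore open in $\Ml(x)\cap Hx$, and in particular in $H_xu_Tx$. Lemma \ref{lang} gives
\[
\dim Z^\circ(\Lambda,T)=\dim O_T=\dim Z.
\]
The irreducible variety $Z^\circ(\Lambda,T)$ contains $X_{U(W)}(O_T)$, which has the same dimension. So $Z(\Lambda,T)$ is the closure of a component of $X_U(O_T)$. By Lemma \ref{lang} again, $Z=Z(g\Lambda,T)$ for some $g\in U^\sigma$.

Thus every component has the form $Z(\Lambda,T)$, where $T$ is its forest. Its stabilizer in $\Sp(V)$ is compact and contains that of $\Lambda$. So the two stabilizers are equal, and $Z$ determines $\Lambda$. This group is transitive on rational complete symplectic flags, so $T$ does not depend on the flag.

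The map $Z\mapsto(\Lambda,T)$ is therefore well defined, injective, and equivariant for $J^0$ and $\theta$. Its image has the form $\Vhs\times\cT_m$. Assertions (i) and (ii) now follow from Lemmas \ref{forests} and \ref{irred}.
\end{proof}

\subsection{The Hasse--Witt operator}
For $L\in X$ consider the $\sigma$-linear maps
\[
E_{\gamma-1}(L)\xrightarrow{\ \sigma\ }E_{\gamma-1}(\sigma L)\xrightarrow{\ f\ }E_\gamma(L).
\]
They define an operator $F$ on $E(L)=E_0(L)\oplus E_1(L)$, with image $A_0\oplus A_1$. It preserves the filtration and changes colours, so it is nilpotent. Put
\[
\nu_t(L):=\min_{j\ge0}\,(\rk F^{j+1}+jt),\qquad \delta(L):=\sum_{t=0}^{m-1}\Bigl(m-\tfrac12\nu_t(L)\Bigr).
\]
The number $\nu_t(L)$ is the total size of the $t$ largest Jordan blocks of $F$ on $\Ima F$. Ranks are lower semicontinuous, so $\delta$ is upper semicontinuous on $X$.

Let $T$ be a coloured forest. We extend its word to the positions $n,\dots,1,-1,\dots,-n$, with a closing bracket at $l$ exactly when $l\in S$. This gives a coloured forest $\hat T$, which is $T$ followed by its mirror image. The mirror image of a vertex has the opposite colour and the same value of $\omega$.

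Let $L=gx\in X_U(O_T)$, and write $g^{-1}\sigma(g)=b_1u_Tb_2$ with $b_i\in B_x$. Under the identification $g\colon E(x)\cong E(L)$ we have
\begin{equation}\label{Fform}
F=\bar b_1\circ\psi\circ\bar b_2\circ\sigma .
\end{equation}
Here $\bar b_i$ is the triangular automorphism induced by $b_i$. The map $\psi$ sends the basis vector of each opening bracket of $\hat T$ to that of its mate, up to sign, and it kills the other basis vectors. In particular $\Ima F$ and $\Ker F$ both have jump set $S$.

\begin{prop}\label{HW}
For $L\in X_U(O_T)$ we have $\nu_t(L)\le2\,\#\{v\in T\mid\omega(v)\le t\}$. Consequently every component $Z$ of $X$ satisfies
\[
\dim Z\le m^2+\delta(L)\qquad\text{for all }L\in Z.
\]
\end{prop}

\begin{proof}
We may assume $t\ge1$. A \emph{thread} is a subsequence of the word of $\hat T$ of the form
\[
(_\gamma\ \ )_{\gamma+1}\ \ (_{\gamma+1}\ \ )_{\gamma}\ \ (_\gamma\ \ )_{\gamma+1}\ \cdots
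\]
which ends with a closing bracket. The subscripts denote colours. An opening bracket of a thread and the next bracket of that thread form a \emph{link}.

\emph{Step 1: there are at most $t$ disjoint threads with $\nu_t(L)$ links in total.}
Choose a Jordan basis of $\Ima F$ consisting of vectors of pure colour. Let $A'$ be the sum of the $t$ largest blocks, and put $A''=F^{-1}(A')/\Ker F$. Then $F\colon A''\to A'$ is bijective and changes colours. The projection $A'\to A''$ preserves colours, and its kernel has dimension at most $t$. Both maps preserve the filtrations. The jump set of $A'$ consists of closing brackets, and that of $A''$ of opening brackets.

Write the two maps in bases adapted to colours and filtrations. For each map choose a non-zero term of a non-zero minor of maximal size. The first term assigns to each of the opening brackets a later closing bracket of the other colour, bijectively. The second assigns to all but at most $t$ of the closing brackets a later opening bracket of the same colour, injectively. Following these assignments gives the threads.

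\emph{Step 2: we may assume that all links are pairs of mates.}
Let $(a,b)$ be a link whose brackets are not mates. Pairs of mates do not cross, so the mate of $a$ or the mate of $b$ lies between $a$ and $b$. By symmetry suppose that this holds for the mate $a^*$ of $a$. It has the colour of $b$.

If $a^*$ is unused, replace $b$ by $a^*$. Otherwise $a^*$ belongs to a link $(c,a^*)$ of another thread. Exchange the tails of the two threads which start at $a^*$ and at $b$. This produces the links $(a,a^*)$ and $(c,b)$. In both cases the number of links which are pairs of mates increases, so the process stops.

\emph{Step 3: we may assume that all vertices used satisfy $\omega\le t$.}
Each thread is now a sequence of pairwise non-nested vertices of $\hat T$ with alternating colours. Suppose that a vertex $v$ with $\omega(v)>t$ is used. Among its proper descendants, those of its colour outnumber the others by at least $t$. The thread of $v$ uses none of them. Every other thread meets them in a consecutive segment, and so accounts for an excess of at most one. There are at most $t-1$ other threads. Hence some proper descendant of the colour of $v$ is unused, and we replace $v$ by it. This process also stops, and the first assertion follows.

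Now let $T$ be the forest of a component $Z$, and let $L\in Z$ be generic. Then
\[
\sum_v\omega(v)\le\sum_{t=0}^{m-1}\#\{v\mid\omega(v)>t\}\le\delta(L).
\]
By semicontinuity the inequality holds at every point of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} (iii)]
Let $T$ be balanced. The vertices of $\hat T$ of a given height have alternating colours. For two consecutive ones, let $l$ be the closing bracket of the first and $l'$ the opening bracket of the second. These brackets have the same colour and $l>l'$.

The set of such pairs is stable under $(l,l')\mapsto(-l',-l)$. So for suitable signs there is an element of $\Sp(E_0)\times\Sp(E_1)$ which sends $\varepsilon_l$ to $\varepsilon_l\pm\varepsilon_{l'}$ for all these pairs and fixes the other basis vectors. Lift it to $b\in U_x$. By Lang's theorem, $u_Tb=g^{-1}\sigma(g)$ for some $g\in U$. Put $L=gx$.

By \eqref{Fform}, the operator $F$ sends the closing vector of each vertex of $\hat T$ to that of the next vertex of the same height, up to sign. It sends the last one to zero. So there is one Jordan block for each height, and
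\[
\nu_t(L)\ge2\,\#\{v\in T\mid\hgt(v)\le t\}.
\]
Therefore $\delta(L)\le\sum_v\hgt(v)=\sum_v\omega(v)$.

Take a component of $X_U(\cN_T)$ through $L$. It has dimension $m^2+\sum_v\omega(v)$ by Lemmas \ref{lang} and \ref{forests}. By Proposition \ref{HW}, no component of $X$ through $L$ has larger dimension. So its closure is a component of $X$, and the forest of this component is $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
A row of paths with $\lambda_1\ge\lambda_2\ge\cdots$ vertices is balanced, which gives (i).

A row of paths is also balanced if its sequence of lengths is a concatenation of blocks $(2)$ and $(1,1)$, possibly followed by $(1)$. There are $2^{\lfloor m/2\rfloor}$ such rows, and at most $4^m$ plane forests. This gives (ii).

For $m\le4$ the odd forests are the $2^{m-1}$ rows of paths and, for $m=4$, the root with three leaves. All of them are balanced, which gives (iii).
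\end{proof}

\section{Application to Shimura varieties}\label{s:gl}

Let $p$ be odd, and let $\mathbf D$ be an indefinite quaternion algebra over $\Q$ ramified at $p$. Choose a positive involution which induces $*$ at $p$, as in \cite[\S7.1]{Oki}. Let $\bG$ be the similitude group of a skew-hermitian $\mathbf D$-module of rank $n$. Let $\sS_K$ be the moduli scheme of \cite[Definition 6.9]{RZ} for a self-dual lattice chain of type $I$. Its special fibre is \'etale locally isomorphic to that of the local model, so it has pure dimension $\Delta(n)$.

The supersingular locus is the basic locus. It is non-empty by \cite[\S1.3]{KMPS}, and $\bG$ satisfies the Hasse principle \cite[\S7]{Kot}. Hence \cite[Theorem 6.30]{RZ} gives
\[
\sS_K^{\mathrm{ss}}\cong\bG'(\Q)\backslash\bigl(\M_I^{\mathrm{red}}\times\bG(\A_f^p)/K^p\bigr).
\]

\begin{proof}[Proof of Theorem \ref{thC}]
For small $K^p$ the quotient map is \'etale. So the components of $\sS_K^{\mathrm{ss}}$ correspond to the $\bG'(\Q)$-orbits on $\Irr(\M_I^{\mathrm{red}})\times\bG(\A_f^p)/K^p$, and dimensions are preserved. A $\GSp_{2n}(\Q_p)$-orbit with hyperspecial stabilizers contributes $h$ components. Thus (i) and the count in (iii) follow from Theorems \ref{thA} and \ref{thB}. The partition $(1,\dots,1)$ gives a component of dimension $m(m+1)=\lfloor(n+1)^2/4\rfloor$.

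It remains to prove (ii). The Newton polygon of a point is determined by that of $\Pi^{-1}F$ on one eigenspace of $\Z_{p^2}$. The latter is a symmetric polygon from $(0,0)$ to $(2n,0)$, with integral break points and slopes in $[-\frac12,\frac12]$. It is determined by the lattice points $(i,-j)$ on or above it with $1\le i\le n$ and $1\le j\le i/2$. So a strictly monotone sequence of Newton polygons has at most
\[
\sum_{i=1}^n\lfloor i/2\rfloor=\lfloor n^2/4\rfloor
\]
steps.

Localize the special fibre at the generic point of a supersingular component of codimension $c$. Only the closed point of this local scheme is supersingular. On an irreducible noetherian scheme, the locus where the Newton polygon differs from the generic one is empty or of pure codimension one \cite[Theorem 4.1]{dJO}. Applying this $c$ times gives a sequence with $c$ steps. Hence $c\le\lfloor n^2/4\rfloor$. Finally $\Delta(n)-\lfloor n^2/4\rfloor=\lfloor(n+1)^2/4\rfloor$.
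\end{proof}

\begin{rem}\label{notall}
For odd $p$, Theorem \ref{thC} (ii) shows that every $T\in\cT_m$ satisfies $\sum_v\omega(v)\ge m$. Attach paths with $1,4,1,4,1$ vertices to the lowest vertex of a path with $4$ vertices. This odd tree has $m=15$ and $\sum_v\omega(v)=13$, so it does not belong to $\cT_{15}$.
\end{rem}

\end{document}
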